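# The quantum Harish-Chandra theorem for arbitrary K-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter determined the Harish-Chandra image of the invariant differential operators acting on functions on a quantum symmetric space. We extend her theorem to all homogeneous vector bundles. We give a closed formula for every invariant operator between two bundles, compute the Harish-Chandra image, and show that this image is cut out by conditions in restricted rank one. For every irreducible K-type, we show that all invariant operators come from the centralizer of the coideal subalgebra. The proofs use no case analysis.

## 1. Introduction

Let $B$ be a quantum symmetric pair coideal subalgebra, and let $\check U^B$ be its centralizer in the simply connected quantum group $\check U$.

**Previous results.** Letzter [L4, Theorem A] proved that the Harish-Chandra map sends $\check U^B$ onto the Laurent polynomials invariant under the dotted action of the restricted Weyl group. Her proof proceeds by cases, with separate arguments for EIII, EIV, EVII and EIX. The theorem was published in [L5] and is still the form in current use [Sc, §3]. It concerns only the trivial $B$-module.

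For nontrivial $B$-modules, Meereboer and Schlösser [MS] developed matrix spherical functions and radial parts. I know of no earlier determination of the invariant operators, or of their Harish-Chandra image, for general quantum symmetric pairs.

Classically, the homomorphism attached to a K-type was studied by Lepowsky [Le]. Vector-valued descriptions of the image are due to Oda [Od] for special K-types and to Khoroshkin, Nazarov and Vinberg [KNV] in the group case. Balagović [Ba] proved a quantum vector-valued Chevalley theorem in the group case.

**What is new.**

1. Theorem 1 gives a quantum Cartan decomposition. It yields a formula for all invariant operators between the bundles attached to any two finite-dimensional $B$-modules.
2. Theorem 2 shows that the matrix Harish-Chandra map is injective and computes its image. The image is the intersection of the rank-one images. This statement replaces Weyl group invariance.
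3. Theorem 3 shows that $\check U^B$ maps onto the invariant operators for every irreducible K-type, and for finitely many K-types simultaneously.

Letzter's theorem is the case of the trivial module (Corollary 4). For split pairs the image is given by explicit symmetry and divisibility conditions (Corollary 5). We also obtain a quantum version of Deitmar's commutativity criterion (Corollary 6).

Theorem 3 is not formal. Its classical proof uses the local finiteness of the adjoint action on $U(\mathfrak g)$, which fails for quantum groups. Roots of unity are not treated here.

## 2. Setting and statements

### Notation

Let $k$ be an algebraically closed field of characteristic zero. Fix an injective homomorphism $\mathbb Q\to k^\times$, $r\mapsto q^r$.

Let $\mathfrak g$ be semisimple, with simple roots $\alpha_i$ $(i\in I)$, fundamental weights $\varpi_i$ and weight lattice $P$. Fix a Satake diagram $(X,\tau)$ with $X\ne I$, and put $\Theta=-w_X\tau$. Set

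$$
\tilde\mu=\tfrac12(\mu-\Theta\mu),\qquad Y_\pm=\tfrac12(1\pm\Theta)P,\qquad Y=Y_+\oplus Y_-,
$$

$$
\Lambda=2Y_-,\qquad \Lambda^+=\Lambda\cap P^+.
$$

The lattice $\Lambda$ is Letzter's $P(2\Sigma)$ [L3, §3].

Let $U$ be the quantum group with generators $E_i,F_i,K_\mu$ $(\mu\in Y)$. With $K_i=K_{\alpha_i}$, the coproduct is

$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.
$$

The subalgebra $\check U$ is obtained by restricting $\mu$ to $P$. The same enlargement of the torus is used in [L3, L4]. We write $k[Y']$ for the span of the $K_\mu$ with $\mu\in Y'$.

Let $\mathcal M$ be generated by $k[Y_+]$ and the $E_j,F_j$ with $j\in X$. The Borel parts of $U$ and $\mathcal M$ carry superscripts $\ge0$ and $\le0$. Define the parabolic and Levi subalgebras

$$
\mathsf P^+=\mathcal MU^{\ge0},\qquad \mathsf P^-=\mathcal MU^{\le0},\qquad \mathsf L=k[Y_-]\otimes\mathcal M.
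$$

A *rank-one subset* is a set $J=X\cup\{i,\tau i\}$ with $i\notin X$. Let $U_J$ be generated by $k[Y]$ and the $E_j,F_j$ with $j\in J$.

In a *weight module*, the weights $\mu$ lie in $Y$ and $K_\nu$ acts by $q^{(\mu,\nu)}$. Finite-dimensional $U$-modules are always weight modules. The simple ones are $L(\lambda)$, with highest weight vector $v_\lambda$. Let $v^\lambda$ be the functional extracting the coefficient of $v_\lambda$, and let $p_\mu$ be the projection onto weight $\mu$.

The linear dual $V^*$ is a right module, with $(\zeta x)(v)=\zeta(xv)$. The left module $V^\vee$ is the same space with $x\zeta=\zeta S(x)$.

### Hypotheses

Let $B\supset\mathcal M$ be a subalgebra with $\Delta B\subset U\otimes B$. Theorems 1 and 2 assume only the following.

- **(H1)** Multiplication gives bijections $U^{\ge0}\otimes_{\mathcal M^{\ge0}}B\to U$ and $B\otimes_{\mathcal M^{\ge0}}U^{\ge0}\to U$, and likewise with $\le0$. Equivalently, $\mathsf P^\pm\otimes_{\mathcal M}B\cong U\cong B\otimes_{\mathcal M}\mathsf P^\pm$.
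- **(H2)** For each rank-one subset $J$ and each $i\in J$, the algebra $B_J=B\cap U_J$ contains elements $B_i\in F_iK_i+U^{\ge0}$ and $C_i\in E_i+U^{\le0}$.

Theorem 3 also assumes:

- **(H3)** Finite-dimensional $U$-modules are semisimple over $B$. The module $L(\lambda)$ has a nonzero $B$-invariant vector exactly when $\lambda\in\Lambda^+$.
- **(H4)** $B$ is generated by $\mathcal M$ and elements $B_i=(F_i+G_i+s_i)K_i$, $i\notin X$. Here $G_i$ has weight $-\Theta\alpha_i$ and is a polynomial in the $E_jK_j^{-1}$. The scalar $s_i$ vanishes unless $\alpha_i\in\Lambda$.

All four hypotheses hold for every coideal subalgebra considered in [L4], after adjoining $k[Y_+]$.

- (H1) is the Iwasawa decomposition [L3, Theorem 2.2].
- (H4) describes the defining generators; see [L1, §7] and [L3, §§1–2].
- For (H2), take $C_i$ proportional to $\kappa(B_i)$. Here $\kappa$ is the antiautomorphism of [L2, Theorem 3.1], which preserves $B$, fixes the $K_\mu$, and exchanges the lines $kE_i$ and $kF_iK_i$.
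- (H3) is contained in [L1, §7] and [L2, §3].

For a $U$-module $V$ and a $B$-module $N$, the coproduct makes $V\otimes N$ a $B$-module. If $V$ is finite-dimensional, evaluation and coevaluation give

$$
\operatorname{Hom}_B(M,V\otimes N)\cong\operatorname{Hom}_B(V^\vee\otimes M,N),\qquad \hat\phi(\zeta\otimes m)=(\zeta\otimes1)\phi(m).\tag{1}
$$

Let $\Lambda_B=\{\lambda\in P^+:\operatorname{Hom}_B(L(\lambda),k)\ne0\}$. By (H1), $L(\lambda)=Bv_\lambda$. So for $\lambda\in\Lambda_B$ this Hom space is spanned by a functional $\zeta_\lambda$ with $\zeta_\lambda(v_\lambda)=1$. Invariance under $k[Y_+]$ shows that $\zeta_\lambda p_\mu=0$ unless $\mu\in Y_-$. In particular $\Lambda_B\subset Y_-$. Under (H3), $\Lambda_B=\Lambda^+$.

### Invariant operators

Write $\operatorname{Ind}N=U\otimes_BN$. For finite-dimensional $B$-modules $M,N$, put

$$
\mathbb D(M,N)=\operatorname{Hom}_U(\operatorname{Ind}M,\operatorname{Ind}N)=\operatorname{Hom}_B(M,\operatorname{Ind}N).
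$$

Classically, this is the space of invariant differential operators between the homogeneous bundles with fibres $N^*$ and $M^*$. Each $z\in\check U^B$ gives an operator $D_z(u\otimes n)=uz\otimes n$.

Let $\mathsf P^-\to\mathsf L$ be the algebra projection killing the $F_i$ with $i\notin X$. By (H1), $\mathsf L\otimes_{\mathsf P^-}\operatorname{Ind}N=k[Y_-]\otimes N$. Applying the functor $\mathsf L\otimes_{\mathsf P^-}(-)$ defines the *Harish-Chandra map*

$$
\gamma:\mathbb D(M,N)\longrightarrow k[Y_-]\otimes\operatorname{Hom}_{\mathcal M}(M,N).
$$

It respects composition. Denote its image by $\mathcal H(M,N)$. Denote the corresponding image for the pair $(U_J,B_J)$ by $\mathcal H_J(M,N)$.

Write the universal R-matrix as $R=\big(\sum_r\mathsf e_r\otimes\mathsf f_r\big)q^{-\mathrm{wt}\otimes\mathrm{wt}}$. Here $\mathsf e_r$ and $\mathsf f_r$ are dual homogeneous bases of $U^+$ and $U^-$. Let $V$ be a weight module on which $U^+$ acts locally finitely. For $v\in V_\mu$ and $\zeta\in V^*$, put

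$$
\ell(\zeta,v)=\sum_r\zeta(\mathsf e_rv)\,\mathsf f_rK_{-\mu}\in U^{\le0},
$$

and extend linearly in $v$.

Finally, for finite-dimensional $V$, $\zeta\in\operatorname{Hom}_B(V,k)$ and $\phi\in\operatorname{Hom}_B(M,V\otimes N)$, put

$$
\Phi(\zeta,\phi)=\sum_\mu K_{-\mu}\otimes(\zeta p_\mu\otimes1)\phi .
$$

### Main results

**Theorem 1.** *Assume (H1).*

*(a) There are a $U$-module $\mathcal J$ and a linear map $\ell:\mathcal J\to U^{\le0}$ such that $f\otimes b\mapsto\ell(f)b$ is an isomorphism of $B$-bimodules $\mathcal J\otimes B\to U$.*

*(b) For all finite-dimensional $B$-modules $M,N$, there is a bijection*

$$
\bigoplus_{\lambda\in\Lambda_B}\operatorname{Hom}_B(M,L(\lambda)\otimes N)\xrightarrow{\ \sim\ }\mathbb D(M,N).
$$

*It sends $\phi=\sum_jv_j\otimes a_j$, where $v_j\in L(\lambda)$ and $a_j\in\operatorname{Hom}_k(M,N)$, to*

$$
D_\phi(m)=\sum_j\ell(\zeta_\lambda,v_j)\otimes a_j(m).
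$$

**Theorem 2.** *Assume (H1) and (H2), and let $M,N$ be finite-dimensional $B$-modules.*

*(a) The map $\gamma$ is injective, and $\gamma(D_\phi)=\Phi(\zeta_\lambda,\phi)$.*

*(b) We have $\mathcal H(M,N)=\bigcap_J\mathcal H_J(M,N)$, where $J$ runs over the rank-one subsets.*

Call a $B$-module *integrable* if it is a direct summand of a finite-dimensional $U$-module. The simple integrable modules are the quantum K-types.

**Theorem 3.** *Assume (H1)–(H4). Let $N_1,\dots,N_r$ be pairwise nonisomorphic simple integrable $B$-modules. Then $z\mapsto D_z$ gives a surjective antihomomorphism*

$$
\check U^B\longrightarrow\prod_{t}\mathbb D(N_t,N_t)\cong\prod_{t}\mathcal H(N_t,N_t).
$$

*Its kernel is $\check U^B\cap U\operatorname{Ann}_B(\bigoplus_tN_t)$.*

## 3. Proof of Theorem 1

We use the standard R-matrix identities (see [Ja, Chapters 6–7]; our conventions are those of [DM, §1]):

$$
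R\Delta=\Delta^{\rm op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.
$$

In terms of $\ell$, they read

$$
\ell(\zeta,x_{(1)}v)\,x_{(2)}=x_{(1)}\,\ell(\zeta x_{(2)},v),\tag{2}
$$

$$
\ell(\zeta\otimes\zeta',v\otimes v')=\ell(\zeta,v)\,\ell(\zeta',v'),\tag{3}
$$

$$
\Delta\ell(\zeta,v)=\sum_j\ell(v^j,v)\otimes\ell(\zeta,v_j).\tag{4}
$$

In (4), $v_j$ and $v^j$ are dual bases for a finite-dimensional $U^{\ge0}$-submodule containing $v$.

### Part (a)

Let $\mathcal O$ be the span of the functionals on $U^{\ge0}$ of the form $xK_\nu\mapsto g(x)q^{(\mu,\nu)}$. Here $x\in U^+$, $\mu\in Y$, and $g$ lies in the graded dual of $U^+$. These are exactly the functionals that generate finite-dimensional weight modules under right translation, $(xf)(u)=f(ux)$.

Put $\ell(f)=\ell(\mathrm{ev}_1,f)$. Since the $\mathsf e_r$ and $\mathsf f_r$ are bases, $\ell:\mathcal O\to U^{\le0}$ is bijective. By (4), $\Delta\ell(f)=\ell(f_{(2)})\otimes\ell(f_{(1)})$.

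Consider the $U$-module

$$
\operatorname{Hom}_B(U,k)=\{f\in U^*:f(bu)=\varepsilon(b)f(u)\text{ for }b\in B\}.
$$

Let $\mathcal J$ be the sum of its finite-dimensional weight $U^{\ge0}$-submodules. If $V_0$ is such a submodule, then so is $V_0+F_iV_0$. Hence $\mathcal J$ is a $U$-submodule. By (H1), restriction identifies $\mathcal J$ with

$$
\{f\in\mathcal O:f(mu)=\varepsilon(m)f(u)\text{ for }m\in\mathcal M^{\ge0}\}.
$$

Let $\pi:U^{\le0}\to\mathcal M^{\le0}$ be the Hopf algebra projection with $\pi(F_i)=0$ for $i\notin X$ and $\pi(K_\mu)=1$ for $\mu\in Y_-$. The formula for $\ell$ and the independence of characters of $Y_+$ give

$$
\pi\ell(f)=0\iff f|_{\mathcal M^{\ge0}}=0.
$$

Combining this with the formula for $\Delta\ell(f)$, we obtain

$$
\ell(\mathcal J)=\{u\in U^{\le0}:(1\otimes\pi)\Delta u=u\otimes1\}.
$$

For a Hopf algebra with a projection onto a Hopf subalgebra, multiplication from the coinvariants tensored with that subalgebra is bijective [Ra]. Thus $\ell(\mathcal J)\otimes\mathcal M^{\le0}\cong U^{\le0}$. By (H1), $\ell(\mathcal J)\otimes B\cong U$.

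The functional $\mathrm{ev}_1$ on $\mathcal J$ is $B$-invariant. Since $\Delta B\subset U\otimes B$, identity (2) gives

$$
b\,\ell(f)=\ell(b_{(1)}f)\,b_{(2)}\qquad(b\in B).
$$

This proves (a). The last formula has the form of the cross relation in the Drinfeld double of a coideal [DC].

### Part (b)

By (a), $\operatorname{Ind}N\cong\mathcal J\otimes N$ as $B$-modules, and $N$ embeds in $\operatorname{Ind}N$. Let $\mathcal J_{\rm fin}$ be the sum of the finite-dimensional $U$-submodules of $\mathcal J$. We claim that every finite-dimensional $B$-submodule $Z\subset\mathcal J\otimes N$ lies in $\mathcal J_{\rm fin}\otimes N$.

Regard $Z$ as a subspace of the $U$-module $\mathcal J\otimes\operatorname{Ind}N$. Choose a finite-dimensional $U^{\ge0}$-submodule $V_0\subset\mathcal J$ with $Z\subset V_0\otimes N$. Then

$$
UZ=U^{\ge0}BZ=U^{\ge0}Z\subset V_0\otimes\operatorname{Ind}N.
$$

Let $V_1\subset V_0$ be the smallest subspace with $UZ\subset V_1\otimes\operatorname{Ind}N$. The identity

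$$
x\otimes1=(1\otimes S^{-1}x_{(2)})\,\Delta(x_{(1)})
$$

shows that $(x\otimes1)UZ\subset V_1\otimes\operatorname{Ind}N$ for all $x\in U$. So $V_1$ is a finite-dimensional $U$-submodule, which proves the claim.

By Frobenius reciprocity, $\mathcal J_{\rm fin}\cong\bigoplus_{\lambda\in\Lambda_B}L(\lambda)$. Here $v\in L(\lambda)$ corresponds to $u\mapsto\zeta_\lambda(uv)$, and $\ell$ sends this functional to $\ell(\zeta_\lambda,v)$. Therefore

$$
\operatorname{Hom}_B(M,\operatorname{Ind}N)=\operatorname{Hom}_B(M,\mathcal J_{\rm fin}\otimes N),
$$

which is (b). ∎

## 4. Proof of Theorem 2

**Lemma A.** *Let $V_0$ be a $\mathsf P^\pm$-module and $M$ a $B$-module. The natural map*

$$
B\otimes_{\mathcal M}(V_0\otimes M)\longrightarrow(U\otimes_{\mathsf P^\pm}V_0)\otimes M
$$

*is bijective. In particular, if a $U$-module $V$ is generated by a $\mathsf P^\pm$-submodule $V_0$, then $V\otimes M=B(V_0\otimes M)$.*

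*Proof.* Suppose first that $M$ is a $U$-module. By (H1), the source is $U\otimes_{\mathsf P^\pm}(V_0\otimes M)$. The map is then the usual tensor identity, with inverse $u\otimes v\otimes m\mapsto u_{(1)}\otimes v\otimes S(u_{(2)})m$.

By (H1), $B$ is a direct summand of $U$ as a left $B$-module. So the assertion holds for $M=B$. Both sides are right exact in $M$ and commute with direct sums, so it holds for all $M$. ∎

### Part (a)

Let $v\in L(\lambda)_\mu$. The projection $\mathsf P^-\to\mathsf L$ kills $\mathsf f_r$ unless $\mathsf e_r\in\mathcal M$. In that case $\zeta_\lambda(\mathsf e_rv)=\varepsilon(\mathsf e_r)\zeta_\lambda(v)$. So $\ell(\zeta_\lambda,v)$ projects to $\zeta_\lambda(v)K_{-\mu}$. This gives

$$
\gamma(D_\phi)=\Phi(\zeta_\lambda,\phi)=K_{-\lambda}\otimes\langle\phi\rangle+\sum_{\mu<\lambda}K_{-\mu}\otimes(\cdots),\tag{5}
$$

where $\langle\phi\rangle=(v^\lambda\otimes1)\phi$.

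Since $\lambda\in Y_-$, the line $kv^\lambda\subset L(\lambda)^\vee$ is a $\mathsf P^-$-submodule, and it generates $L(\lambda)^\vee$. By (1) and Lemma A,

$$
\phi\mapsto\langle\phi\rangle\quad\text{is injective.}\tag{6}
$$

By Theorem 1, a nonzero operator is a finite sum $\sum_\lambda D_{\phi_\lambda}$. Take $\lambda$ maximal with $\phi_\lambda\ne0$. The coefficient of $K_{-\lambda}$ in its image is $\langle\phi_\lambda\rangle\ne0$. This proves (a).

Decomposing $V$ into simple modules also shows that

$$
\Phi(\zeta,\phi)\in\mathcal H(M,N)\quad\text{for every finite-dimensional }V.\tag{7}
$$

### Passing to rank one

The pair $(U_J,B_J)$ satisfies (H1). For surjectivity, filter $U_J$ by the number of factors $F_i$. A monomial in the $B_i$ agrees with the corresponding monomial in the $F_iK_i$ modulo lower terms. By induction,

$$
U_J=U_J^{\ge0}B_J=B_JU_J^{\ge0}.
$$

The $C_i$ give the same statement with $\le0$. Injectivity is inherited from $U$, because $U_J^{\ge0}$ is a free direct summand of $U^{\ge0}$ as a left or right $\mathcal M^{\ge0}$-module, and likewise for $\le0$.

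No argument so far uses that the roots span $\mathbb QY$. Thus Theorem 1, Lemma A and (5)–(7) apply to $(U_J,B_J)$. Its simple modules $L_J(\lambda)$ are indexed by the $J$-dominant integral weights $\lambda\in Y$.

**Lemma B.** *Let $v$ be a highest or lowest weight vector of a finite-dimensional simple $U$-module $V$, with weight in $Y_-$. Let $a\in\operatorname{Hom}_{\mathcal M}(M,N)$. Suppose that, for every rank-one subset $J$, the rule $v\otimes m\mapsto a(m)$ extends to a $B_J$-map $U_Jv\otimes M\to N$. Then it extends to a $B$-map $V\otimes M\to N$.*

*Proof.* We treat a highest weight vector, of weight $\lambda$. The other case is symmetric.

Let $\hat V=U\otimes_{\mathsf P^+}kv$, with generator $\hat v$. By Lemma A, the rule extends to a $B$-map $\hat a:\hat V\otimes M\to N$. The kernel of $\hat V\to V$ is generated by the singular vectors

$$
w_i=F_i^{\langle\lambda,\alpha_i^\vee\rangle+1}\hat v\qquad(i\notin X).
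$$

Let $J$ contain $i$. Since $U_J\hat v\otimes M=B_J(\hat v\otimes M)$, the restriction of $\hat a$ to this space is the pullback of the given $B_J$-map. The subspace $\mathsf P^+w_i=\mathcal Mw_i$ lies in the kernel of $U_J\hat v\to U_Jv$. So $\hat a$ vanishes on $\mathsf P^+w_i\otimes M$. By Lemma A, it vanishes on $Uw_i\otimes M$. Hence $\hat a$ descends to $V\otimes M$. ∎

### Part (b)

Restricting $\zeta_\lambda$ and $\phi$ to $B_J$ and using (7) gives $\mathcal H\subset\mathcal H_J$. For the converse we remove leading terms, as in the group case [KNV, Ba].

Let $0\ne p=\sum_\mu K_{-\mu}\otimes a_\mu$ lie in every $\mathcal H_J$. Choose $\lambda$ maximal in the support $\{\mu:a_\mu\ne0\}$.

Fix $J$ and expand $p=\sum_\nu\Phi(\zeta^J_\nu,\phi^J_\nu)$. Among the $\nu\ge\lambda$ with $\phi_\nu^J\ne0$, any maximal one lies in the support of $p$, by (5) and (6). So it equals $\lambda$. Therefore $L_J(\lambda)$ has a nonzero $B_J$-invariant functional, and $a_\lambda=\langle\phi^J_\lambda\rangle$.

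This holds for every $J$, so $\lambda\in P^+\cap Y_-$. Now apply Lemma B twice.

- With $V=L(\lambda)$ and $M=N=k$, it gives $\lambda\in\Lambda_B$.
- With $V=L(\lambda)^\vee$ and $a=a_\lambda$, it gives, by (1), a map $\phi\in\operatorname{Hom}_B(M,L(\lambda)\otimes N)$ with $\langle\phi\rangle=a_\lambda$.

Replace $p$ by $p-\Phi(\zeta_\lambda,\phi)$. This strictly shrinks the finite set of dominant weights lying below some element of the support. By induction, $p\in\mathcal H(M,N)$. ∎

## 5. Proof of Theorem 3

The classical model is that the Cartan map $G/K\to G$ is a closed embedding. Its quantization by K-matrices is studied in [DM]. We use a conductor argument instead.

Put $\operatorname{ad}_r(x)u=S(x_{(1)})ux_{(2)}$, and let $\mathbf F$ be the $\operatorname{ad}_r$-locally finite part of $\check U$. By the Joseph–Letzter theorem [Jo, §7.1], it is the subalgebra

$$
\mathbf F=\bigoplus_{\mu\in P^+}\operatorname{ad}_r(U)K_{2\mu}.
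$$

This formula implies $\Delta\mathbf F\subset\mathbf F\otimes U$.

Let $U^{\rm ev}$ be generated by the $F_i$, the $E_iK_i^{-1}$ and $k[2P]$. Applying $\operatorname{ad}_r(F_i)$ and $\operatorname{ad}_r(E_i)$ to $K_{2\varpi_i}$ gives nonzero multiples of $K_{2\varpi_i}F_i$ and $K_{2\varpi_i}E_iK_i^{-1}$. Hence

$$
\text{for every }u\in U^{\rm ev}\text{ there is }\mu\in P^+\text{ with }K_{2\mu}u\in\mathbf F.\tag{8}
$$

### An auxiliary algebra

Put $N=\bigoplus_tN_t$. By the density theorem, the image of $B$ in $\operatorname{End}N$ is $A=\prod_t\operatorname{End}N_t$. Consider the $(U,B)$-bimodule

$$
\mathcal Y=U\otimes_BA=U/U\operatorname{Ann}_BN=\bigoplus_t\operatorname{Hom}_k(N_t,\operatorname{Ind}N_t).
$$

The operator $D_z$ corresponds to $z\otimes1$. This proves the statement about the kernel.

For a finite-dimensional $U$-module $V$, put

$$
H(V)=\bigoplus_t\operatorname{Hom}_B(N_t,V\otimes N_t)\subset V\otimes A.
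$$

For $\zeta\in V^*$ and $\phi\in H(V)$, let $[\zeta,\phi]$ be the function $U\to A$ given by $u\mapsto(\zeta u\otimes1)\phi$. By the Peter–Weyl decomposition, these functions span the right $U$-module

$$
\mathcal E=\bigoplus_{V\text{ simple}}V^*\otimes H(V),\qquad[\zeta,\phi]\,x=[\zeta x,\phi].
$$

Convolution of $A^{\rm op}$-valued functions makes $\mathcal E$ an associative algebra:

$$
[\zeta,\phi]\,[\zeta',\phi']=[\zeta\otimes\zeta',(1\otimes\phi')\phi].
$$

Its unit is $\sum_t1_t$, where $1_t=[1,\mathrm{id}_{N_t}]$.

For $\phi=\sum_jv_j\otimes a_j$, define

$$
\Psi[\zeta,\phi]=\sum_j\ell(\zeta,v_j)\otimes a_j\in\mathcal Y.
$$

Let $\mathcal E'=\Psi^{-1}(\mathbf F\otimes1)$. We will show that $\mathcal E'=\mathcal E$.

### Step 1. $\mathcal E'$ is a $U$-submodule

Let $B$ act on $\mathcal Y$ by $y\triangleleft b=S(b_{(1)})\,y\,b_{(2)}$. Then $(u\otimes1)\triangleleft b=\operatorname{ad}_r(b)u\otimes1$.

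By the $B$-linearity of $\phi$ and (2),

$$
\Psi[\zeta,\phi]\,b=\sum_j\ell(\zeta,b_{(1)}v_j)b_{(2)}\otimes a_j=b_{(1)}\Psi[\zeta b_{(2)},\phi].
$$

Therefore

$$
\Psi(e)\triangleleft b=\Psi(eb),\tag{9}
$$

and $\mathcal E'$ is $B$-stable.

Next let $\lambda\in\Lambda^+$. By (H3) and (6), there is a $B$-invariant vector $\xi\in L(\lambda)$ with $v^\lambda(\xi)=1$. Put $g(u)=v^\lambda(u\xi)$. Since $g(ub)=\varepsilon(b)g(u)$, the map

$$
\partial(u\otimes a)=g(u_{(2)})\,u_{(1)}\otimes a
$$

is well defined on $\mathcal Y$. It preserves $\mathbf F\otimes1$, because $\Delta\mathbf F\subset\mathbf F\otimes U$.

Since $v^\lambda F_i=0$, we have $g(\ell(\zeta,v))=\zeta(K_{-\lambda}v)$. So (4) gives $\partial\Psi(e)=\Psi(eK_{-\lambda})$.

Thus $\mathcal E'$ is stable under $k[Y_+]$ and all $K_{-\lambda}$ with $\lambda\in\Lambda^+$. These elements separate weights, since $\Lambda^+\supset(1-\Theta)P^+$. So $\mathcal E'$ is a sum of weight spaces. It is then stable under each weight component of each element of $B$. By (H2), these components include all $F_iK_i$ and $E_i$. Hence

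$$
\mathcal E'=\bigoplus_{V\text{ simple}}V^*\otimes H'(V)
$$

for certain subspaces $H'(V)\subset H(V)$.

### Step 2. $\mathcal E'$ is closed under multiplication

Let $\phi=\sum_jv_j\otimes a_j\in H'(V)$, where the $v_j$ form a basis of $V$. Let $e\in\mathcal E'$, say $\Psi(e)=u\otimes1$ with $u\in\mathbf F$. By (3),

$$
\Psi([\zeta,\phi]e)=\sum_j\ell(\zeta,v_j)\,u\otimes a_j.
$$

Now use the Hopf identity $xu=\big(\operatorname{ad}_r(S^{-1}x_{(2)})u\big)x_{(1)}$ together with (4). The expression becomes

$$
\sum_j\Big(\operatorname{ad}_r\big(S^{-1}\ell(\zeta,v_j)\big)u\Big)\,\Psi[v^j,\phi].
$$

Each first factor lies in $\mathbf F$. Each second factor lies in $\mathbf F\otimes1$, by Step 1. So $[\zeta,\phi]e\in\mathcal E'$.

### Step 3. A parity grading

Let $\Gamma=Y/(Y_++2P)\cong Y_-/\Lambda$. This is a finite group of exponent two on which $\Theta$ acts trivially. Grade $U$ and its finite-dimensional modules by the class of the weight in $\Gamma$. A superscript $[\nu]$ denotes the component of degree $\nu$.

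By (H4), $\mathcal M$ has degree zero and $B_i$ is homogeneous of degree $\alpha_i$. So $B$ is graded. Moreover, $\mathcal M\subset U^{\rm ev}k[Y_+]$ and $B_i\in U^{\rm ev}K_i$. Considering monomials in the generators, we obtain

$$
K_\nu B^{[\nu]}\subset U^{\rm ev}k[Y_+]\qquad(\nu\in Y).\tag{10}
$$

The counit vanishes in nonzero degrees, so the line $k\zeta_\lambda$ is a graded subspace of $L(\lambda)^*$. It has degree zero, because $\zeta_\lambda(v_\lambda)=1$ and $\lambda\in\Lambda$. By (1), every $B$-map between finite-dimensional $U$-modules therefore has degree zero.

Consequently, integrable modules are canonically graded and all $B$-maps between them have degree zero. In particular, $B^{[\nu]}\to A^{[\nu]}$ is surjective.

### Step 4. $\mathcal E'$ contains all sufficiently deep components

Put

$$
\Omega=\{\nu\in Y:K_\nu\otimes A^{[\nu]}\subset\mathbf F\otimes1\},\qquad d(\nu)=\min_{i\notin X}(\tilde\nu,\alpha_i).
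$$

We claim that there is a constant $C$ such that $d(\nu)\ge C$ implies $\nu\in\Omega$.

First, $\Omega+Y_++2P^+\subset\Omega$. Indeed, $k[Y_+]\subset B^{[0]}$, and $K_{2\mu}\in\mathbf F$ for $\mu\in P^+$.

The algebras $k[Y_+]$ and $k[4Y_+]$ have the same image in $A$, since both images are spanned by the same eigenprojections. Also $4Y_+\subset2P$. So (10) gives

$$
K_\nu\otimes A^{[\nu]}\subset U^{\rm ev}\otimes1.
$$

As $A$ is finite-dimensional, (8) shows that for each $\nu$ there is $\mu\in P^+$ with $\nu+4\mu\in\Omega$. Now $4\mu\in Y_++2\Lambda$. Hence $\Omega$ meets each of the finitely many cosets of $Y_++2\Lambda$ in $Y$.

Choose a representative $\nu_0\in\Omega$ in each coset. If $\nu$ lies in that coset and $d(\nu)$ is large, then $\nu-\nu_0\in Y_++2\Lambda^+$. Thus $\nu\in\Omega$, proving the claim.

Call a finite-dimensional module *deep* if each simple constituent has lowest weight $-\nu$ with $d(\nu)\ge C$.

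Let $V$ be simple and deep. Let $\zeta\ne0$ vanish on all weight spaces of $V$ except the lowest. Then $\ell(\zeta,v)=\zeta(v)K_\nu$ for all $v$. By Step 3,

$$
\Psi[\zeta,\phi]=K_\nu\otimes(\zeta\otimes1)\phi\in K_\nu\otimes A^{[\nu]}\subset\mathbf F\otimes1
$$

for all $\phi\in H(V)$. By Step 1, it follows that

$$
[\zeta,\phi]\in\mathcal E'\quad\text{for every deep }V,\ \zeta\in V^*,\ \phi\in H(V).\tag{11}
$$

### Step 5. $\mathcal E'=\mathcal E$

Fix $t$ and an element $e=[\zeta',\psi]$ with $\psi\in H(V')$. Put $\lambda_n=n(\rho-\Theta\rho)\in\Lambda^+$. Then $d(\lambda_n)\to\infty$. Also $-w_0\lambda_n=\lambda_n$, because the opposition involution preserves the set $X$ of a Satake diagram.

Let $N_t$ be a summand of the $U$-module $W$, and choose $W'$ with $(W')^\vee=W$. By (1), there is a $B$-embedding $k\hookrightarrow W'\otimes N_t$. By (H3), there is one $k\hookrightarrow L(\lambda_n)$. Together they give

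$$
N_t\hookrightarrow W\hookrightarrow W\otimes L(\lambda_n)\hookrightarrow W\otimes L(\lambda_n)\otimes W'\otimes N_t.
$$

So some simple constituent $V$ of $W\otimes L(\lambda_n)\otimes W'$ admits a nonzero $B$-map $\phi:N_t\to V\otimes N_t$.

The highest and lowest weights of $V$ differ from $\lambda_n$ and $-\lambda_n$ by amounts bounded independently of $n$. For large $n$, both $V^\vee$ and $V\otimes V'$ are therefore deep.

The map $\hat\phi:V^\vee\otimes N_t\to N_t$ is nonzero, hence surjective. By (H3), it has a $B$-linear section $\phi'$. Let $v_j,v^j$ be dual bases of $V,V^*$, and regard $v_j$ as a functional on $V^\vee$. Then

$$
\sum_j[v_j,\phi'][v^j,\phi]=[\mathrm{ev},(1\otimes\phi)\phi']=[1,\hat\phi\phi']=1_t.
$$

Consequently,

$$
1_te=\sum_j[v_j,\phi']\cdot\big([v^j,\phi]\,e\big).
$$

Both factors of each term lie in $\mathcal E'$, by (11). By Step 2, $1_te\in\mathcal E'$. Summing over $t$ gives $e\in\mathcal E'$.

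### Conclusion

By Theorem 1, each element of $\prod_t\mathbb D(N_t,N_t)$ has the form

$$
y=\sum_\lambda\Psi[\zeta_\lambda,\phi_\lambda].
$$

By Step 5, $y\in\mathbf F\otimes1$. By (9), $y\triangleleft b=\varepsilon(b)y$.

The right $B$-module $\mathbf F$ is a sum of duals of finite-dimensional $U$-modules, so it is semisimple by (H3). Hence $y=z\otimes1$ for some $z\in\mathbf F$ with $\operatorname{ad}_r(b)z=\varepsilon(b)z$ for all $b\in B$. Finally,

$$
zb=b_{(1)}\operatorname{ad}_r(b_{(2)})z=bz.
$$

Thus $z\in\check U^B$, and Theorem 3 is proved. ∎

## 6. Consequences

**Corollary 4 (Letzter's theorem).** *In the setting of [L4], the Harish-Chandra image of $\check U^B$ is the ring of dotted $W_\Theta$-invariants in $k[\Lambda]$.*

*Proof.* For $N=k$, the element $\gamma(D_z)$ is Letzter's $\mathcal P'_B(z)$, which equals $\mathcal P_B(z)$ [L4, Lemma 3.3]. By Theorems 1–3, the image has basis $\Phi(\zeta_\lambda,\xi_\lambda)$, $\lambda\in\Lambda^+$, where $\xi_\lambda$ is the spherical vector.

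By [L2, Corollary 5.4 and Theorem 6.3], as recalled in [L4, §3], the zonal spherical functions

$$
\varphi_\lambda=\sum_\mu q^{(\rho,\mu)}\zeta_\lambda(p_\mu\xi_\lambda)\,e^\mu
$$

form a basis of the $W_\Theta$-invariants in the group algebra of $\Lambda$. The substitution $e^\mu\mapsto q^{-(\rho,\mu)}K_{-\mu}$ sends $\varphi_\lambda$ to $\Phi(\zeta_\lambda,\xi_\lambda)$. It turns the ordinary action into the dotted action. ∎

Now suppose the pair is split, so that $\Theta=-1$ and $Y=P$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. Let $B$ be generated by the elements $b_i=E_i+q_i^{-1}F_iK_i$. Let $\mathcal R_i$ be the algebra generated by $q_iK_i+q_i^{-1}K_i^{-1}$ and the $K_\mu$ with $(\mu,\alpha_i)=0$.

**Corollary 5 (split pairs).** *Let $M,N$ be integrable, and let $p\in k[P]\otimes\operatorname{Hom}_k(M,N)$. Then $p\in\mathcal H(M,N)$ if and only if the following holds for all $i\in I$ and $m,n\in\mathbb Z$. Every matrix entry of $p$ from the $[m]_i$-eigenspace of $b_i$ to its $[n]_i$-eigenspace vanishes if $m-n$ is odd, and lies in*

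$$
\prod_{j=0}^{h-1}\big(K_i^{-1}-q_i^{\mp2n-4j}K_i\big)\cdot\mathcal R_i\tag{12}
$$

*if $m=n\pm2h$ with $h\ge0$.*

*Proof.* Take $J=\{i\}$. Since $U_J=U_J^{\ge0}k[b_i]$, (H1) gives $B_J=k[b_i]$. Let $\chi_n$ be the character $b_i\mapsto[n]_i$.

Let $V=L_J(\varpi_i)$, with basis $v_+$ and $v_-=F_iv_+$. Since $\Delta b_i=b_i\otimes1+K_i\otimes b_i$, the element $b_i$ acts on $V\otimes\chi_n$ by

$$
\begin{pmatrix}q_i[n]_i&1\\1&q_i^{-1}[n]_i\end{pmatrix}.
$$

The eigenvectors are $v_+\pm q_i^{\mp n}v_-$, with eigenvalues $[n\pm1]_i$. The matrix is symmetric, so its left eigenvectors have the same coordinates. The Clebsch–Gordan rule now gives

$$
L_J(\lambda)\otimes\chi_n\cong\chi_{n+c}\oplus\chi_{n+c-2}\oplus\dots\oplus\chi_{n-c},\qquad c=\langle\lambda,\alpha_i^\vee\rangle.
$$

In particular, $M$ and $N$ restrict to sums of the $\chi_n$. By Theorem 2(b), it suffices to compute $\mathcal H_J(\chi_m,\chi_n)$.

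By Theorem 1, this space is zero if $m-n$ is odd. If $m=n\pm2h$, it has one basis element with leading term $K_{-\lambda}$ for each $\lambda$ with $c$ even and $c\ge2h$.

On $V^{\otimes2h}$, take for $\phi$ the tensor product of the eigenvectors along the monotone path from $n$ to $m$. Take for $\zeta$ the tensor product of the left eigenvectors along the path $0,1,0,1,\dots,0$. Then

$$
\Phi(\zeta,\phi)=K_{-2h\varpi_i}\prod_{j=0}^{h-1}\big(1+q_i^{\mp n-2j}K_i\big)\big(1-q_i^{\mp n-2j}K_i\big).
$$

This is the product in (12), multiplied by a unit of $\mathcal R_i$.

The generators of $\mathcal R_i$ are the images of central elements of $U_J$, namely the Casimir element and the $K_\mu$. So (12) is contained in $\mathcal H_J(\chi_m,\chi_n)$. It contains an element with each of the leading terms listed above. By triangularity, the two spaces are equal. ∎

The grading of Step 3 plays the role of the finite group $K\cap\exp(i\mathfrak a)$. The next result is the quantum form of Deitmar's criterion [De].

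**Corollary 6.** *Assume (H1)–(H4), and let $M,N$ be integrable. Then*

$$
\mathcal H(M,N)\subset k[\Lambda]\otimes\operatorname{Hom}_{\mathcal M}(M,N)^{[0]}.
$$

*For $\lambda\in\Lambda^+$ with $d(\lambda)$ large, every element of $\operatorname{Hom}_{\mathcal M}(M,N)^{[0]}$ occurs as a leading coefficient $\langle\phi\rangle$. Consequently, $\mathbb D(N,N)$ is commutative if and only if $N$ is multiplicity free as a $\Gamma$-graded $\mathcal M$-module.*

*Proof.* The inclusion holds because $\zeta_\lambda$ and $\phi$ have degree zero.

The map $\phi\mapsto\langle\phi\rangle$ is injective and natural in $M,N$. So it suffices to compare dimensions when $M,N$ are $U$-modules. Put $W=N\otimes M^\vee$. By (1) and (H3),

$$
\dim\operatorname{Hom}_B(M,L(\lambda)\otimes N)=\sum_{\mu\in\Lambda^+}[L(\lambda)\otimes W:L(\mu)].
$$

By [PRV], each multiplicity is the dimension of

$$
\{w\in W_{\mu-\lambda}:E_i^{\langle\lambda,\alpha_i^\vee\rangle+1}w=0\text{ for all }i\}.
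$$

For large $d(\lambda)$, the conditions with $i\notin X$ are vacuous. Those with $i\in X$ say that $w$ is $\mathcal M$-invariant. Both dimensions then depend only on characters, so the classical formula applies. The sum equals $\dim\operatorname{Hom}_{\mathcal M}(M,N)^{[0]}$, as required.

Finally, leading coefficients multiply. So $\mathbb D(N,N)$ is commutative exactly when $\operatorname{End}_{\mathcal M}(N)^{[0]}$ is. ∎
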